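\documentclass[notitlepage,12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Tw}{Tw}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title[Vector bundles of small rank]{On the nonexistence of vector bundles of small rank on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Verbitsky, Markman and O'Grady have built a theory of the sheaves on a compact hyperk\"ahler manifold that follow the manifold through its deformations. In \cite{V1}, a stable bundle whose first two Chern classes stay of Hodge type along a twistor line is shown to extend over that line. In \cite{M1}, a twisted reflexive sheaf of rank $2n-2$ is constructed on $X\times X$ for every $X$ of $K3^{[n]}$ type. Bundles of rank $r_0^n$ appear in \cite{M2}, \cite{O1} and \cite{O2}. O'Grady \cite{O1} also restricts the possible ranks, using either the first Chern class or the stability of the restriction to a Lagrangian fibre. These restrictions give nothing for a bundle which, like the tangent bundle, has $c_1=0$ and is not stable on the fibres.

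Hartshorne \cite{Ha} conjectured that rank $2$ bundles on a projective space of large dimension split. The corresponding question here is the following. Fix $r\geq 2$. Can a very general hyperk\"ahler manifold of large dimension carry a nontrivial vector bundle of rank $r$? For very general complex tori the bundles are understood through the work of Voisin \cite{Vo} and Verbitsky \cite{V3}. For hyperk\"ahler manifolds the question was, as far as we know, open even for $r=2$. We answer it in the negative, for every $r$, for both of the known infinite series.

Throughout, $X$ is a compact irreducible hyperk\"ahler manifold of dimension $2n$, with symplectic form $\sigma$ and Beauville--Bogomolov form $q$. The inverse of $q$ defines a class $q^{-1}\in H^4(X,\QQ)$. For a holomorphic vector bundle $E$ of rank $r$, put
\[
\kappa(E)=\ch(E)\,e^{-c_1(E)/r},\qquad \Delta(E)=2rc_2(E)-(r-1)c_1(E)^2=-2r\kappa_2(E).
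\]
Call a rational cohomology class \emph{persistent} if it is a Hodge class on all small deformations of $X$. Call $X$ \emph{very general} if all its Hodge classes are persistent. This holds outside a countable union of proper analytic subsets of the deformation space. The class $\kappa(E)$ is persistent if $X$ is very general. For arbitrary $X$, it is persistent if $\PP(E)$ extends to all small deformations of $X$, which is the situation studied in \cite{O2} and \cite{O3}.

\begin{theorem}
Let $X$ be very general of $K3^{[n]}$ type or $\Kum_n$ type. If $n\geq\max(r^2,3r+3)$, then every holomorphic vector bundle of rank $r$ on $X$ is trivial. In particular, if $n\geq 12$, every bundle of rank at most $\sqrt n$ is trivial.
\end{theorem}

\begin{theorem}
Let $X$ be any manifold of $K3^{[n]}$ type or $\Kum_n$ type, and let $E$ be a bundle of rank $r$ with $\kappa(E)$ persistent. If $n\geq\max(r^2,3r+3)$, then $\Delta(E)=0$. If $E$ is also polystable for some K\"ahler class, then $E\cong L^{\oplus r}$ for a line bundle $L$.
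\end{theorem}

For all but one direction of the discriminant, the proof gives a bound that is linear in $n$.

\begin{theorem}
Let $X$ be of $K3^{[n]}$ type or $\Kum_n$ type, and let $E$ be a bundle of rank $r$ with $\kappa(E)$ persistent.
\begin{enumerate}
\item[(a)] If $\Delta(E)$ is not a multiple of $q^{-1}$, then $r\geq\lfloor n/3\rfloor$.
\item[(b)] If $\Delta(E)$ is a nonzero multiple of $c_2(X)$, then $r>n/3$.
\end{enumerate}
\end{theorem}

The tangent bundle has rank $2n$, so (b) is optimal up to a constant factor. O'Grady remarks in \cite{O3} that he knows no stable projectively hyperholomorphic bundle on a variety of $K3^{[n]}$ type whose discriminant is not a multiple of $c_2(X)$.

The remaining direction is handled by relations that hold for every bundle on every hyperk\"ahler manifold. For $u\in H^{2,2}(X)$ and $0\leq j\leq n$, define $p_j(u)\in H^{2j}(X,\OO_X)$ by
\begin{equation}\label{pj}
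\frac{u^j\,\sigma^{n-j}}{j!\,(n-j)!}=p_j(u)\,\frac{\sigma^n}{n!},
\end{equation}
and put $P_u(s)=\sum_j p_j(u)s^j$. This is an invertible element of the commutative ring $H^{\rm even}(X,\OO_X)[s]$.

\begin{theorem}
Let $E$ be any bundle of rank $r$ on any $X$. Then $P_{\kappa_2(E)}(s)^{-2}$ has degree at most $r^2-1$ in $s$. If $\Delta(E)$ is a nonzero multiple of $q^{-1}$, then $r^2>n$.
\end{theorem}

The proof of Theorem 3 uses the traces of the powers of the Atiyah class of $E$, taken in $H^k(X,\Omega^{\otimes k})$ and not just in $H^k(X,\Omega^k)$. These are Kapranov's big Chern classes \cite{K}. Ramadoss \cite{R} showed that on a projective variety they are determined by the Chern character. He also used relations among them that depend on the rank to rule out certain bundles on Grassmannians. We need the first of these facts on non-algebraic manifolds, and prove it in that form as Lemma 1. The passage to $H^*(X,\OO_X)$ in \eqref{pj} is the one used in Rozansky--Witten theory \cite{K}, \cite{HS}.

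We do not determine the least rank of a nontrivial bundle on a very general $X$. For $n\geq 12$, our results show that it is greater than $\sqrt n$ and at most $2n$.

\section{About the classes $\chi^\kappa$ and $\Phi_m$}

Let $M$ be a compact K\"ahler manifold. Put $\g=\g_M=T_M[-1]$, an object of the derived category of $\OO_M$-modules. Then $\Hom(\g^{\otimes k},\OO_M)=H^k(M,\Omega^{\otimes k})$.

We write a morphism with source $\g^{\otimes k}$ as a multilinear expression in $k$ letters. A permutation of the letters acts by the symmetry of the tensor product, which includes the Koszul signs. A product of $\OO_M$-valued expressions in disjoint sets of letters stands for the tensor product of the morphisms. With these conventions, multilinear calculations need no further signs.

The Atiyah class of a bundle $E$ is a morphism $a_E:\g\to\End E$. The Atiyah class of $T_M$ gives an antisymmetric bracket $\g\otimes\g\to\g$. We use the following facts (see \cite[\S\S1--2]{K} and \cite{RW}).
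\begin{enumerate}
\item[(A1)] $a_E([x,y])=a_E(x)a_E(y)-a_E(y)a_E(x)$.
\item[(A2)] For a holomorphic map $f:N\to M$, the morphism $df:\g_N\to f^*\g_M$ preserves brackets.
\item[(A3)] If $M=Y_1\times\dots\times Y_m$, then $\g_M=\bigoplus\g_i$, where $\g_i$ is the pullback of $\g_{Y_i}$. The bracket vanishes on $\g_i\otimes\g_j$ for $i\neq j$.
\end{enumerate}
The first is the cohomological Bianchi identity. The other two follow from the functoriality of the Atiyah class.

\subsection{Construction of the classes}

Symmetric morphisms $\g^{\otimes l}\to\OO_M$ correspond to classes in $H^l(M,\Omega^l)=H^{l,l}(M)$. Write $\hat u$ for the morphism attached to $u$. We normalize it by a constant depending only on $l$, so that $\widehat{\ch_l(E)}$ is the average over $S_l$ of $\tr(a_E(x_1)\cdots a_E(x_l))$. For a line bundle with first Chern class $h$, this gives $\widehat{h^2/2}\,(x,y)=\hat h(x)\hat h(y)$.

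Let $\Sym(z_1,\dots,z_l)$ denote the average of the products of the $z_i$ in all orders. By the Poincar\'e--Birkhoff--Witt theorem, there is for each $k$ an identity
\begin{equation}\label{pbw}
x_1\cdots x_k=\Sym(x_1,\dots,x_k)+\sum_\nu c_\nu\Sym(L_{\nu,1},\dots,L_{\nu,l_\nu})
\end{equation}
in the free associative algebra over $\QQ$. Here $l_\nu<k$, the $L_{\nu,i}$ are letters or iterated commutators of letters, and each letter occurs exactly once in each term. Fix one such identity for each $k$.

Now let $\kappa=(\kappa_l)_{l\geq0}$ be \emph{any} sequence of classes $\kappa_l\in H^{l,l}(M)$. It need not come from a bundle. Define
\begin{equation}\label{chi}
\chi^\kappa(x_1\cdots x_k)=\hat\kappa_k(x_1,\dots,x_k)+\sum_\nu c_\nu\,\hat\kappa_{l_\nu}(L_{\nu,1},\dots,L_{\nu,l_\nu}),
\end{equation}
where the commutators are read as brackets in $\g$. On the empty word, $\chi^\kappa$ is $\kappa_0$. For words $w_0,\dots,w_m$ in disjoint sets of letters, put
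\[
F^\kappa(w_0,\dots,w_m)=\sum_{\tau\in S_{m+1}}\sgn(\tau)\prod_{(i_1\cdots i_p)}\chi^\kappa(w_{i_1}\cdots w_{i_p}).
\]
The product runs over the cycles of $\tau$, each written with its least element first. Finally, take letters $x_1,y_1,\dots,x_m,y_m$, let $x_0$ and $y_0$ be the empty word, and put
\[
\Phi_m(\kappa)=\sum_{\rho\in S_{m+1}}\sgn(\rho)\,F^\kappa(x_0y_{\rho(0)},\dots,x_my_{\rho(m)})\ \in H^{2m}(M,\Omega^{\otimes 2m}).
\]

\subsection{Basic idea of the proofs of Theorems 1, 2 and 3}

If $E$ has rank $r$, then $\Phi_m(\kappa(E))=0$ for $m\geq r$. This condition refers only to the class $\kappa(E)$, and it turns out to be constant along twistor lines. So it can be tested on a Hilbert scheme of points, whether or not $E$ deforms there.

The Hilbert scheme receives a map from a product of $\lfloor n/3\rfloor$ surfaces. On a product of surfaces, the vanishing of $\Phi_m$ forces a determinant built from $\kappa_2$ to vanish. This excludes every persistent class of degree $4$ other than the multiples of $q^{-1}$. Those are excluded by Theorem 4.

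\subsection{Proofs of the basic properties}

Let $E$ have rank $r$, and let $a^0=a_E-\frac1r\,a_{\det E}\cdot{\rm id}$ be the traceless part of $a_E$.

\begin{lemma}
$\chi^{\kappa(E)}(x_1\cdots x_k)=\tr\big(a^0(x_1)\cdots a^0(x_k)\big)$.
\end{lemma}

\begin{proof}
By (A1) for $\det E$, the morphism $a_{\det E}$ kills brackets. Since scalars are central, (A1) therefore holds for $a^0$ as well. In Dolbeault cohomology $a^0$ is represented by the traceless part of the curvature, so its symmetrized traces are the morphisms $\widehat{\kappa_l(E)}$. Substitute $a^0(x_i)$ for $x_i$ in \eqref{pbw}, use (A1) to replace commutators by brackets, and take the trace.
\end{proof}

\begin{lemma}
$\Phi_m(\kappa(E))=0$ for all $m\geq r$.
\end{lemma}

\begin{proof}
Since $\bigwedge^{m+1}\CC^r=0$, any $r\times r$ matrices $z_0,\dots,z_m$ satisfy the fundamental trace identity \cite{P}
\[
\sum_{\tau\in S_{m+1}}\sgn(\tau)\prod_{(i_1\cdots i_p)}\tr(z_{i_1}\cdots z_{i_p})=0 .
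\]
Hence the map of vector bundles $(\End E)^{\otimes 2m}\to\OO_M$ given by the formula for $\Phi_m$, with $\tr$ in place of $\chi^\kappa$, is zero. By Lemma 1, $\Phi_m(\kappa(E))$ is the composite of this map with $(a^0)^{\otimes 2m}$.
\end{proof}

\begin{lemma}
Let $f:N\to M$ be a holomorphic map of compact K\"ahler manifolds. If $\Phi_m(\kappa)=0$, then $\Phi_m(f^*\kappa)=0$.
\end{lemma}

\begin{proof}
We have $\widehat{f^*\kappa_l}=f^*\hat\kappa_l\circ df^{\otimes l}$. By (A2) and \eqref{chi}, the same holds for $\chi^\kappa$, and hence for $\Phi_m$.
\end{proof}

\section{Persistent classes and twistor lines}

For a fixed class, the locus in a deformation space where it is a Hodge class is closed and analytic. So a persistent class stays a Hodge class under parallel transport along any path in the moduli space of marked manifolds.

\subsection{Persistent classes of degree $4$}

The Weil operators of all the deformations of $X$ generate a Lie algebra isomorphic to $\mathfrak{so}(H^2(X),q)$. It acts on $H^*(X)$ by derivations and on $H^2(X)$ in the standard way, and cup product embeds $\Sym^2H^2(X)$ in $H^4(X)$ for $n\geq2$. See \cite{V2} and \cite{LL}. The persistent classes are the rational invariants of this Lie algebra. In particular, no nonzero class in $H^2(X)$ is persistent. The next lemma is known (compare \cite{M1}), and we include the short count.

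\begin{lemma}
If $X$ is of $K3^{[n]}$ type or $\Kum_n$ type with $n\geq4$, the persistent classes in $H^4(X,\QQ)$ form a space of dimension at most $2$. If $X$ is of $K3^{[3]}$ type, then $c_2(X)$ is a nonzero multiple of $q^{-1}$.
\end{lemma}

\begin{proof}
Write $H^4=\Sym^2H^2\oplus W$ as a representation. The invariants of the first summand are the multiples of $q^{-1}$. The formulas of G\"ottsche and Soergel \cite{GS} give the following numbers.
\[
\begin{array}{l|cccc}
 & b_2 & b_4 & h^{3,1} & \dim W\\ \hline
K3^{[3]} & 23 & 299 & 22 & 23\\
K3^{[n]},\ n\geq4 & 23 & 300 & 22 & 24\\
\Kum_n,\ n\geq 4 & 7 & 36 & 6 & 8
\end{array}
\]
The $(3,1)$ part of $\Sym^2H^2$ has dimension $b_2-2$, which is less than $h^{3,1}$. So $W$ contains a nontrivial irreducible representation, and any such representation has dimension at least $b_2$. Thus the invariants of $W$ have dimension at most $\dim W-b_2$. This is $0$ in the first row and $1$ in the others. Finally, $c_2(X)$ is persistent, and it is nonzero because the Ricci-flat metric on $X$ is not flat.
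\end{proof}

\subsection{The vanishing of $\Phi_m$ is a deformation invariant}

\begin{lemma}
Let $\kappa$ be a sequence of persistent classes on $X$ with $\Phi_m(\kappa)=0$. Let $X'$ be deformation equivalent to $X$. Then $\Phi_m(\kappa')=0$ for some parallel transport $\kappa'$ of $\kappa$ to $X'$.
\end{lemma}

\begin{proof}
Any two points in a component of the moduli space of marked manifolds are joined by a chain of twistor lines (\cite{V2}; see also \cite{Hu}). So it is enough to treat two fibres of one twistor family $\pi:Z\to\PP^1$. Let $\Omega_\pi$ be the relative cotangent bundle, and put $k=2m$.

We first show that $R^k\pi_*\Omega_\pi^{\otimes k}$ is a trivial bundle. For a hyperholomorphic bundle $B$ with twistor transform $\Tw(B)$, Verbitsky \cite[Proposition 6.3]{V3} proves that
\[
R^i\pi_*\Tw(B)\cong\OO(i)\otimes H^i(X,B)\quad\text{for all } i .
\]
The Levi-Civita connection makes $\Omega_X$ hyperholomorphic, and $\Omega_\pi\cong\Tw(\Omega_X)\otimes\pi^*\OO(-1)$. Therefore
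\[
R^i\pi_*\Omega_\pi^{\otimes k}\cong\OO(i-k)\otimes H^i(X,\Omega_X^{\otimes k}).
\]
These sheaves are all locally free, so their fibres at $t$ are the groups $H^i(X_t,\Omega^{\otimes k})$. For $i=k$ we get a trivial bundle.

The flat class $\kappa_l$ has type $(l,l)$ on every fibre. It is thus a holomorphic section of the Hodge bundle $F^l$, and it gives a holomorphic section of $F^l/F^{l+1}=R^l\pi_*\Omega_\pi^l$. The Atiyah classes of the tangent bundles of the fibres are the restrictions of the relative Atiyah class in $H^1(Z,\End\Omega_\pi^*\otimes\Omega_\pi)$. The class $\Phi_m$ is obtained from these by cup products, contractions and permutations of tensor factors. So the classes $\Phi_m(\kappa)$ on the fibres $X_t$ are the values of a holomorphic section of $R^k\pi_*\Omega_\pi^{\otimes k}$. A section of a trivial bundle on $\PP^1$ that vanishes at one point vanishes everywhere.
\end{proof}

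\section{Calculating $\Phi_m$ on a product of surfaces}

\subsection{A determinant}

Let $Y=Y_1\times\dots\times Y_m$ be a product of smooth connected projective surfaces. Let $h_i$ be the pullback of a divisor class on $Y_i$ with nonzero self-intersection.

\begin{lemma}
Let $\kappa$ be a sequence of classes $\kappa_l\in H^{l,l}(Y)$ with
\[
\kappa_0\neq0,\qquad\kappa_1=0,\qquad\kappa_2=\tfrac12\sum_{i,j}g_{ij}h_ih_j,
\]
where $(g_{ij})$ is a symmetric matrix. If $\Phi_m(\kappa)=0$, then $\det(g_{ij})=0$.
\end{lemma}

\begin{proof}
Restrict $\Phi_m(\kappa)$ to $\bigotimes_i(\g_i\otimes\g_i)$, with the letters $x_i$ and $y_i$ in $\g_i$. Then average over the group generated by the $m$ interchanges $x_i\leftrightarrow y_i$. Call the result $\Psi$. By hypothesis, $\Psi=0$.

Expand every $\chi^\kappa$ by \eqref{chi}, and consider a term of $\Phi_m(\kappa)$ that contains a bracket. It then contains a bracket of two letters. By (A3) the term is zero unless these letters are $x_i$ and $y_i$ for one $i$. In that case the term changes sign under $x_i\leftrightarrow y_i$, so it does not contribute to $\Psi$. Hence in computing $\Psi$ we may replace $\chi^\kappa(w)$ by the symmetric morphism $\hat\kappa_{|w|}$, applied to the letters of $w$.

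After this replacement, fix $\tau\neq1$ and two indices $i\neq j$ in one cycle of $\tau$. Interchanging $\rho(i)$ and $\rho(j)$ does not change the set of letters in any cycle, but it changes $\sgn(\rho)$. So the terms with $\tau\neq 1$ cancel in pairs. Since $\kappa_1=0$, the terms with $\tau=1$ add up to
\[
\kappa_0\cdot\det\big(\hat\kappa_2(x_i,y_j)\big)_{1\leq i,j\leq m}.
\]
Now $\hat h_l$ vanishes on $\g_i$ for $l\neq i$, so $\hat\kappa_2(x_i,y_j)=g_{ij}\hat h_i(x_i)\hat h_j(y_j)$. It follows that
\[
\Psi=\kappa_0\det(g_{ij})\prod_{i=1}^m\hat h_i(x_i)\hat h_i(y_i),
\]
the right side being already invariant under the interchanges. The image of the last product in $H^{2m}(Y,\Omega^{2m})$ is a nonzero multiple of $h_1^2\cdots h_m^2\neq 0$. Thus $\det(g_{ij})=0$.
\end{proof}

\subsection{Products of surfaces in Hilbert schemes}

Let $X_0$ be either the Hilbert scheme $S^{[n]}$ of a projective K3 surface $S$, or the generalized Kummer variety in $S^{[n+1]}$ for an abelian surface $S$. By \cite{B}, there is an orthogonal decomposition $H^2(X_0)=H^2(S)\oplus\CC\delta$. The first summand is pulled back from the symmetric product, $-\delta$ is the first Chern class of the tautological bundle, and $q(\delta)\neq0$.

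\begin{lemma}
Let $m\geq2$ and $3m\leq n$. There are a product $Y$ of $m$ surfaces with classes $h_i$ as above, and a map $f:Y\to X_0$, such that
\[
f^*q^{-1}=\frac1{q(\delta)}\Big(\sum_i h_i\Big)^2,\qquad f^*c_2(X_0)=c\sum_i h_i^2,
\]
where $c\neq0$ is a constant independent of $m$.
\end{lemma}

\begin{proof}
Let $H$ be the variety of subschemes of length $3$ supported at a given point of a smooth surface. It is an irreducible projective surface. The variety $H$, and the restrictions to it of the tangent bundle and the tautological bundle of the Hilbert scheme, depend only on the analytic germ of the surface. The tautological bundle on $H$ is a quotient of the trivial bundle with fibre $\OO/\mathfrak m^3$. This embeds $H$ in a Grassmannian, so the determinant of the tautological bundle is ample on $H$.

Let $Y_0\to H$ be a resolution, and let $h$ be the pullback of this ample class. Then $h^2>0$. Let $T_0$ be the pullback to $Y_0$ of the tangent bundle of the Hilbert scheme of three points. We compute its Chern classes using a K3 surface. There $c_1=0$, and $c_2$ is a nonzero multiple of $q^{-1}$ by Lemma 4. The classes pulled back from the symmetric product vanish on $H$, so $q^{-1}$ pulls back to a nonzero multiple of $h^2$. Hence $c_1(T_0)=0$ and $c_2(T_0)=c\,h^2$ with $c\neq0$.

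Put $Y=Y_0^m$. Choose distinct points $p_1,\dots,p_m$ of $S$, and enough further distinct points to make up the required length. In the Kummer case, choose them so that their sum, with each $p_i$ counted three times, is zero. This is possible since $m\geq2$. Let $f$ place the $i$th subscheme at $p_i$ and add the further points.

Near the image of $f$, the Hilbert scheme is a product of open subsets of $S^{[3]}$ and of $S$. So $f^*\delta=-\sum h_i$, and the tangent bundle of the Hilbert scheme pulls back to the sum of the $m$ copies of $T_0$ and a trivial bundle. The normal bundle of the Kummer variety in the Hilbert scheme is trivial. In both cases, therefore, $f^*c_2(X_0)=c\sum h_i^2$. Finally, $f(Y)$ maps to a point of the symmetric product, so $f^*$ kills $H^2(S)$. This gives $f^*q^{-1}=f^*\delta^2/q(\delta)$.
\end{proof}

\begin{cor}
Let $X$ be of $K3^{[n]}$ type or $\Kum_n$ type with $n\geq6$. Then $c_2(X)$ and $q^{-1}$ form a basis of the persistent classes in $H^4(X,\QQ)$.
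\end{cor}

\begin{proof}
Both classes are persistent. They are independent by Lemma 7 with $m=2$, and they span by Lemma 4.
\end{proof}

\section{Proof of Theorem 4}

\subsection{Sums of squares of $(1,1)$-forms}

We first work in the exterior algebra at one point of $X$. For a form $\omega$, let $[\omega]$ denote the form of type $(0,*)$ such that the part of $\omega$ of holomorphic degree $2n$ is $[\omega]\,\sigma^n/n!$.

\begin{lemma}
Let $\eta=\frac12\sum_{a=1}^N\theta_a^2$, where the $\theta_a$ are complex $(1,1)$-forms. Then $[\exp(\sigma+s\eta)]^{-2}$ is a polynomial in $s$ of degree at most $N$.
\end{lemma}

\begin{proof}
Choose coordinates with $\sigma=\sum dz_i\,dw_i$ at the point. Any $(1,1)$-form can be written as $\theta=\sum(dz_i\,u_i+dw_i\,v_i)$, where $u_i$ and $v_i$ have type $(0,1)$. The coefficient of $dz_i\,dw_i$ in $\exp(dz_i\,dw_i+dz_i\,u_i+dw_i\,v_i)$ is $1-u_iv_i=\exp(-u_iv_i)$. Hence
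\[
[\exp(\sigma+\theta)]=\exp Q(\theta),\qquad Q(\theta)=-\sum_i u_iv_i .
\]
The map $Q$ is quadratic. So $Q(\sum t_a\theta_a)=\sum M_{ab}t_at_b$ for a symmetric $N\times N$ matrix $M$, whose entries lie in the commutative algebra of even forms of type $(0,*)$.

Let $\langle\,\cdot\,\rangle$ denote expectation over independent standard Gaussian variables $t_1,\dots,t_N$. Forms of positive degree are nilpotent, so all the series below are finite sums. The $\theta_a$ commute with each other, and thus
\[
\exp(s\eta)=\Big\langle\exp\Big(\sqrt s\,\sum_a t_a\theta_a\Big)\Big\rangle .
\]
Therefore
\[
[\exp(\sigma+s\eta)]=\Big\langle\exp\Big(s\sum_{a,b}M_{ab}t_at_b\Big)\Big\rangle=\det(1-2sM)^{-1/2}.
\]
The last equality is the usual Gaussian integral, read as an identity of formal power series in the entries of $sM$. The lemma follows, since $\det(1-2sM)$ has degree at most $N$.
\end{proof}

Now let $E$ have rank $r$. Choose a Hermitian metric on $E$, and let $\Theta$ be $i/2\pi$ times the traceless part of its curvature. The form $\eta=\frac12\tr(\Theta^2)$ represents $\kappa_2(E)$. At any point, expand $\Theta$ in a basis of $\mathfrak{sl}_r(\CC)$ that is orthonormal for the trace form. This writes $\eta$ as in Lemma 8, with $N=r^2-1$.

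The coefficients of $[\exp(\sigma+s\eta)]$ are $\bar\partial$-closed, and by \eqref{pj} they represent the classes $p_j(\kappa_2(E))$. So the coefficient of $s^j$ in $P_{\kappa_2(E)}(s)^{-2}$ is represented by a form that vanishes identically when $j\geq r^2$. This proves the first assertion of Theorem 4.

\subsection{Computation of $P_{q^{-1}}$}

Put $b=b_2(X)$, and scale $\sigma$ so that $q(\sigma+\bar\sigma)=2$. Recall that $H^{2j}(X,\OO_X)=\CC\bar\sigma^j$, and that this space is nonzero for $0\leq j\leq n$.

\begin{lemma}
$P_{q^{-1}}(s)=(1+2s\bar\sigma)^{(2n+b-2)/2}$.
\end{lemma}

\begin{proof}
Fujiki's formula says that $\int_X\alpha^{2n}/(2n)!=C\,q(\alpha)^n$ for $\alpha\in H^2(X,\CC)$, with $C\neq0$. Write $\alpha=\sum t_ie_i$ in an orthonormal basis, so that $q^{-1}=\sum e_i^2$. The Laplacian in the $t_i$ takes $q^k$ to $2k(2k+b-2)q^{k-1}$. Apply it $j$ times to Fujiki's formula, and then set $\alpha=\sigma+\bar\sigma$. Since $q^{-1}$ has type $(2,2)$, we obtain
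\[
\int_X\frac{(q^{-1})^j\sigma^{n-j}\bar\sigma^{n-j}}{(n-j)!^2}
=2^nC\,\frac{n!}{(n-j)!}\prod_{i=0}^{j-1}(2n+b-2-2i).
\]
In particular, $\int_X\sigma^n\bar\sigma^n=2^nC\,n!^2$. Write $p_j(q^{-1})=\lambda_j\bar\sigma^j$, multiply \eqref{pj} by $\bar\sigma^{n-j}$, and integrate. The result is
\[
\lambda_j=\frac1{j!}\prod_{i=0}^{j-1}(2n+b-2-2i)=2^j\binom{(2n+b-2)/2}{j}.\qedhere
\]
\end{proof}

Suppose that $\kappa_2(E)=\beta q^{-1}$ with $\beta\neq0$. By Lemma 9,
\[
P_{\kappa_2(E)}(s)^{-2}=(1+2\beta s\bar\sigma)^{-(2n+b-2)} .
\]
The coefficient of $s^n$ on the right is a nonzero multiple of $\bar\sigma^n$. By the first assertion, $n\leq r^2-1$. This completes the proof of Theorem 4.

\section{Proofs of Theorems 1, 2 and 3}

\subsection{Proof of Theorem 3}

In both parts $\Delta(E)\neq0$, so $r\geq2$. If either part fails, then $n\geq 3r\geq 6$. By Corollary 1 we can then write
\[
\kappa_2(E)=\alpha\,c_2(X)+\beta\,q^{-1},
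\]
and in both parts $\alpha\neq0$.

Let $m\geq r$ be an integer with $3m\leq n$. By Lemma 2, $\Phi_m(\kappa(E))=0$. By Lemma 5, $\Phi_m(\kappa')=0$ for a parallel transport $\kappa'$ of $\kappa(E)$ to $X_0$. Parallel transport preserves $c_2$ and $q^{-1}$, so
\[
\kappa'_0=r,\qquad\kappa'_1=0,\qquad\kappa_2'=\alpha\,c_2(X_0)+\beta\,q^{-1}.
\]
Let $f:Y\to X_0$ be the map of Lemma 7. By Lemma 3, $\Phi_m(f^*\kappa')=0$. Moreover,
\[
f^*\kappa_2'=A\sum_ih_i^2+B\Big(\sum_ih_i\Big)^2,\qquad A=\alpha c\neq0,\quad B=\beta/q(\delta).
\]
The matrix with entries $A\delta_{ij}+B$ has determinant $A^{m-1}(A+mB)$. So Lemma 6 gives
\begin{equation}\label{AB}
A+mB=0\qquad\text{whenever } m\geq r\text{ and }3m\leq n.
\end{equation}

If (a) fails, then $3(r+1)\leq n$, and \eqref{AB} holds for both $m=r$ and $m=r+1$. If (b) fails, then $B=0$ and \eqref{AB} holds for $m=r$. In either case $A=0$, which is a contradiction.

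\subsection{Proof of Theorem 2}

Since $3r+3\leq n$, Theorem 3(a) shows that $\Delta(E)$ is a multiple of $q^{-1}$. Since $r^2\leq n$, Theorem 4 shows that the multiple is zero.

If $E$ is polystable, it has a Hermitian--Einstein metric by the Uhlenbeck--Yau theorem. As $\Delta(E)=0$, this metric is projectively flat. Since $X$ is simply connected, $\PP(E)$ is trivial, and so $E\cong L^{\oplus r}$.

\subsection{Proof of Theorem 1}

If $X$ is very general, then $\kappa(E)$ is persistent, and $\Delta(E)=0$ by Theorem 2. The first assertion therefore follows from the standard lemma below. For the second, note that $r^2\geq3r+3$ when $r\geq4$, and that $3r+3\leq12$ when $r\leq3$.

\begin{lemma}
On a very general $X$, a vector bundle $E$ with $\Delta(E)=0$ is trivial.
\end{lemma}

\begin{proof}
There are no nonzero Hodge classes in $H^2(X,\QQ)$. So every coherent sheaf has $c_1=0$, every line bundle is trivial, and $c_2(E)=0$ in rational cohomology.

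Take a maximal chain of saturated subsheaves of $E$, with successive quotients $F_i$. Each $F_i$ is torsion free and has no nonzero subsheaf of smaller rank. The same then holds for $F_i^{**}$, which is therefore stable for any K\"ahler class $\omega$. Let $C_i$ be the effective cycle of codimension $2$ of the sheaf $F_i^{**}/F_i$. Then
\[
0=c_2(E)=\sum_i\big(c_2(F_i^{**})+[C_i]\big).
\]
Bando and Siu \cite{BS} prove that a stable reflexive sheaf $F$ with $c_1=0$ satisfies $c_2(F)\cdot\omega^{2n-2}\geq0$, with equality only if $F$ is locally free and projectively flat. Hence every $C_i$ is zero, and every $F_i^{**}$ is a projectively flat bundle. Since $X$ is simply connected and $F_i^{**}$ is stable, $F_i^{**}\cong\OO_X$.

So $E$ is an iterated extension of trivial line bundles outside an analytic set $\Sigma$ of codimension at least $3$. By Scheja's theorem \cite{S}, $H^1(X\setminus\Sigma,\OO)=H^1(X,\OO)=0$. Thus $E$ is trivial on $X\setminus\Sigma$, and the trivialization extends to $X$ by Hartogs' theorem.
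\end{proof}

The same argument covers O'Grady's ten-dimensional manifolds.

\begin{cor}
On a very general manifold of type $\rm OG10$, every vector bundle of rank $2$ is trivial.
\end{cor}

\begin{proof}
Here $n=5$, $b_2=24$ and $b_4=300$ by \cite{dCRS}. So $H^4=\Sym^2H^2$, and $\Delta(E)$ is a multiple of $q^{-1}$. Now apply Theorem 4 and Lemma 10.
\end{proof}

\subsection{Future problems}

The following questions are not answered here.

1. Is $2n$ the least rank of a nontrivial bundle on a very general manifold of $K3^{[n]}$ type? By Theorem 3, a bound linear in $n$ would follow from a linear bound for the bundles whose discriminant is a multiple of $q^{-1}$. We know of no bundle of this kind with nonzero discriminant when $n\geq4$.

2. Does Theorem 1 hold for every deformation type? Theorem 4 and Lemmas 5 and 6 do not depend on the deformation type. What is missing in general is a description of the persistent classes in $H^4$, together with a substitute for the map of Lemma 7.

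\end{document}
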